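# The critical limit laws of the Curie–Weiss model of self-organized criticality and their domains of attraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorny and Varadhan proved a quartic limit theorem for the self-normalized sum in the Curie–Weiss model of self-organized criticality, for symmetric spins with a finite fifth moment. We give a necessary and sufficient condition for this theorem, assuming neither symmetry nor moments. More generally, we find all limit laws charging both half-lines that arise on intermediate scales, together with their domains of attraction. They have densities proportional to $\exp(-c_+s_+^\alpha-c_-s_-^\alpha)$ with $2\le\alpha\le4$. We also prove Gorny's conjecture that a fourth moment suffices in every dimension.

## 1. Introduction

Let $\rho\ne\delta_0$ be a probability measure on $\mathbb R$ and let $X$ have law $\rho$. Write $\sigma^2=\mathbb EX^2$ and $\mu_4=\mathbb EX^4$. For $x\in\mathbb R^n$ put
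$$S_n=\sum_{i=1}^n x_i,\qquad T_n=\sum_{i=1}^n x_i^2,\qquad R_n=S_n/\sqrt{T_n}.$$
The model of Cerf and Gorny [3] is the probability measure
$$\mathbb P_n(dx)=Z_n^{-1}e^{R_n^2/2}\,\mathbf 1_{\{T_n>0\}}\,\rho^{\otimes n}(dx).$$
We write $\Rightarrow$ for convergence in law under $\mathbb P_n$.

### Known results

Gorny and Varadhan [11] proved that if $\rho$ is symmetric and $\mathbb E|X|^5<\infty$, then
$$n^{-1/4}R_n\Rightarrow \text{const}\cdot\exp\Big(-\frac{\mu_4s^4}{12\sigma^4}\Big)ds.\tag{1}$$
If moreover $\mathbb Ee^{cX^2}<\infty$ for some $c>0$, they obtained
$$T_n/n\Rightarrow\sigma^2,\qquad n^{-3/4}S_n\Rightarrow \text{const}\cdot\exp\Big(-\frac{\mu_4s^4}{12\sigma^8}\Big)ds.\tag{2}$$
This removed the regularity assumptions of [3, 9].

Gorny [10] extended (1) and (2) to symmetric laws on $\mathbb R^d$ under the same moment assumptions. For (2) he also required every linear hyperplane to have mass less than $e^{-1/2}$. He conjectured, in the remark after his Theorem 1, that symmetry, nondegeneracy and a finite fourth moment suffice.

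Other later work treats dynamical and finite-range variants [5, 7]. To my knowledge, no fluctuation theorem was known for asymmetric $\rho$ or for $\mu_4=\infty$, and no converse was known.

### New results

Define
$$\psi(u)=e^{u-u^2/2}=1+u-\tfrac13u^3-\tfrac1{12}u^4+O(u^5),\qquad h(u)=1-e^{-u^2/2}\cosh u,$$
$$M(t)=\mathbb E\psi(tX),\qquad D=1-M,\qquad H(t)=\frac{D(t)+D(-t)}2=\mathbb Eh(tX).$$
For every $\rho$, these functions of $t$ are bounded, continuous, and analytic away from $0$. The function $H$ is even and strictly increasing on $[0,\infty)$. Symmetry will be replaced by the following condition.

> **(C)** $D\ge0$ on $\mathbb R$, and $D''(t)>0$ at every zero $t\neq0$ of $D$.

Every symmetric law satisfies (C), because then $D=H$. Asymmetric examples are given in Section 5. Call a law *two-sided* if it charges both $(0,\infty)$ and $(-\infty,0)$.

**Theorem 1.** *Let $\rho\neq\delta_0$ be arbitrary. Then $n^{-1/4}R_n$ converges in law to a two-sided limit if and only if* (C) *holds and $\mu_4<\infty$. In that case both* (1) *and* (2) *hold.*

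Since $|R_n|\le\sqrt n$, the scales of critical fluctuations are those with $1\ll b_n\ll\sqrt n$. Our main theorem treats all of them. For $\alpha\in[2,4]$ and $\theta\in(-1,1)$, let $\nu_{\alpha,\theta}$ be the law with density proportional to
$$f_{\alpha,\theta}(s)=\exp\big(-(1+\theta\operatorname{sgn}s)|s|^\alpha\big),$$
and consider the following condition.

> **(R$_{\alpha,\theta}$)** $H$ is regularly varying at $0+$ with index $\alpha$, and $D(\pm t)/H(t)\to1\pm\theta$ as $t\downarrow0$.

Put $V(t)=\mathbb E\frac{t^2X^2}{1+t^2X^2}$. For large $n$, define $a_n,B_n>0$ by
$$nH(a_n)=1,\qquad B_n^2=nV(a_n).$$

**Theorem 2.** *For arbitrary $\rho\ne\delta_0$ the following are equivalent.*

1. *There are $b_n\to\infty$ with $b_n=o(\sqrt n)$ such that $R_n/b_n$ converges in law to a two-sided limit $\nu$.*
2. *Conditions* (C) *and* (R$_{\alpha,\theta}$) *hold for some $\alpha\in[2,4]$ and $\theta\in(-1,1)$.*

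*In that case*
$$R_n/B_n\Rightarrow\nu_{\alpha,\theta},\qquad a_n^2T_n/B_n^2\Rightarrow1,\qquad a_nS_n/B_n^2\Rightarrow\nu_{\alpha,\theta}.\tag{3}$$
*Moreover $b_n/B_n$ converges in $(0,\infty)$, and $\nu$ is a dilation of $\nu_{\alpha,\theta}$.*

Condition (R$_{\alpha,\theta}$) can be read off the tails. Let
$$\bar F(x)=\mathbb P(|X|>x),\qquad U_k(x)=\mathbb E[X^k;|X|\le x],\qquad j(u)=u^{-3}(u-e^{-u^2/2}\sinh u).$$
For $2\le\alpha<4$ define the constants
$$K_\alpha=\int_0^\infty h'(u)u^{-\alpha}du,\qquad J_\alpha=-\int_0^\infty j'(u)u^{3-\alpha}du,$$
which are positive by Lemma 8.

**Theorem 3.** *Assume $D\geq 0$, and let $|\theta|<1$.*

1. (R$_{4,\theta}$) *holds if and only if $\theta=0$ and $U_4$ is slowly varying at infinity.*
2. *For $2\le\alpha<4$,* (R$_{\alpha,\theta}$) *holds if and only if $\bar F$ is regularly varying with index $-\alpha$ and*
$$\frac{U_3(x)}{x^3\bar F(x)}\longrightarrow\frac{\theta K_\alpha}{J_\alpha}\qquad(x\to\infty).$$

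*The pairs $(\alpha,\theta)$ that occur in Theorem 2 are exactly $(4,0)$ and those with*
$$2\le\alpha<4,\qquad|\theta|<1,\qquad|3-\alpha|K_\alpha|\theta|\le\alpha J_\alpha.$$

For example, let $\rho$ be symmetric with $\bar F(x)\sim cx^{-\alpha}$. If $2<\alpha<4$, then $S_n/n^{1-1/\alpha}$ has limiting density proportional to $\exp(-cK_\alpha|s/\sigma^2|^\alpha)$. If $\alpha=2$, then $R_n/\sqrt{\log n}$ is asymptotically Gaussian.

In dimension $d$, put $T_n=\sum_i x_ix_i^{\mathsf T}$. The model of [10] has density proportional to $\exp(\frac12\langle T_n^{-1}S_n,S_n\rangle)\mathbf 1_{\{\det T_n>0\}}$ with respect to $\rho^{\otimes n}$. The next theorem contains Gorny's conjecture.

**Theorem 4.** *Let $\rho$ be a law on $\mathbb R^d$, not carried by a linear hyperplane, with $\mathbb E|X|^4<\infty$. Suppose that $\rho$ is symmetric or, more generally, that $\mathbb E\psi(\langle t,X\rangle)<1$ for all $t\ne0$. Let $\Sigma=\mathbb EXX^{\mathsf T}$, and let $\zeta$ have density proportional to $\exp(-\mathbb E\langle s,X\rangle^4/12)$. Then*
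$$T_n/n\Rightarrow\Sigma,\qquad n^{-3/4}S_n\Rightarrow\Sigma\zeta,\qquad n^{-1/4}T_n^{-1/2}S_n\Rightarrow\Sigma^{1/2}\zeta.$$

We do not classify limits carried by one half-line, and we prove no converse for $d\ge2$.

### Related ideas

As in [11], we use a Hubbard–Stratonovich transformation. We scale the auxiliary variable so that the model becomes a weighted mixture of product measures, which makes symmetrization unnecessary. Integrating $e^{tS_n-t^2T_n/2}$ in $t$ is the method of mixtures, and $M\le1$ is the basic hypothesis of de la Peña, Klass and Lai [12]. The function $M$ also appears in [10, §3], in a bound on a Cramér transform.

Theorem 2 is an analogue, for the Gibbs measure, of the converse theorems for independent variables in [4, 8]. Non-quartic critical limits caused by heavy tails were found in a different, inhomogeneous Curie–Weiss model in [6]. None of these results is used below. We use Potter's bounds and Karamata's theorem [1], the convergence of types theorem [2], and the Wiener–Pitt theorem, which is stated in Section 5.

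## 2. A mixture representation

Positive constants $c,C$ may change from line to line. For $a\ge0$ let
$$\Omega_a=\{z\in\mathbb C:\operatorname{Re}z^2>a^2\}.$$
This set has two components, containing $(a,\infty)$ and $(-\infty,-a)$. For $z$ in a compact subset of $\Omega_0$, the function $\psi(zx)$ is bounded uniformly in $x\in\mathbb R$. Hence $D$ is holomorphic on $\Omega_0$. On $\mathbb R$ we have $0<M\le\sqrt e$, and $M(t)\to\rho(\{0\})<1$ as $|t|\to\infty$. Also
$$h'(u)=e^{-u^2/2}(u\cosh u-\sinh u)=\frac{u^3}2\int_0^1(1-r^2)e^{-u^2/2}\cosh(ru)\,dr.\tag{4}$$
So $h$ is strictly increasing on $[0,\infty)$, and $h(u)\asymp\min(u^4,1)$. Put
$$v(t)=\mathbb E[(tX)^2\psi(tX)],\qquad q=v/M.$$

**Lemma 5.**

(a) *We have $cV^2\le H\le CV$, $\ v(t)+|tv'(t)|\le CV(t)$, and $V(2t)\ge V(t)+cv(t)$. For $s\ge1$, $V(t)\le V(st)\le s^2V(t)$.*

(b) *For all $r>0$, $\int_{\{V\le r\}}v(t)\,dt/|t|\le Cr$.*

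(c) *If $H=o(V)$ at $0$, then $V$ is regularly varying at $0+$ with index $2$, and $q\sim v\sim V$ at $0$.*

(d) *If $D\ge0$, then $D\le2H$ and $V\le C(D+v)$. Moreover $|D(zt)|\le C_KV(t)$ for $z$ in any compact set $K\subset\Omega_0$.*

*Proof.* Write $u=tX$ and $w=u^2/(1+u^2)$, so that $V=\mathbb Ew$ and $H\asymp\mathbb Ew^2$.

(a) The first inequality is Jensen's. The others hold pointwise for the integrands.

(b) The set $\{V\le r\}$ is a symmetric interval, possibly $\mathbb R$, and
$$\int_{-a}^av(t)\frac{dt}{|t|}=\mathbb E\int_{|y|\le a|X|}|y|\psi(y)\,dy\le CV(a).$$

(c) We have $tV'(t)=2V(t)-2\mathbb Ew^2$, so $tV'/V\to2$. Also $|v-V|\le C\,\mathbb E\min(|u|^3,1)\le C\sqrt{VH}$.

(d) The first bound follows from $D(-t)\ge0$. The function $1-2\psi(u)+\psi(2u)$ is $O(u^3)$ at $0$ and tends to $1$ at $\pm\infty$. Hence
$$w\le2\big(1-2\psi(u)+\psi(2u)\big)+Cu^2\psi(u).$$
Taking expectations gives $V(t)\le4D(t)-2D(2t)+Cv(t)$, and the second bound follows. Finally,
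$$|1-\psi(zu)-z(1-\psi(u))|\le C_K\min(u^2,1),$$
so $|D(zt)-zD(t)|\le C_KV(t)$. ∎

On $\mathbb R\times\mathbb R^n$, with first coordinate $\tau$, define the measure
$$m_n(dt,dx)=\sqrt{T_n}\,\prod_{i=1}^n\psi(tx_i)\;dt\,\rho^{\otimes n}(dx).$$
Since $\prod_i\psi(tx_i)=e^{R_n^2/2}e^{-(t\sqrt{T_n}-R_n)^2/2}$, its total mass is $\sqrt{2\pi}Z_n$. Note that $Z_n\ge1-\rho(\{0\})>0$. The normalized measure has $x$-marginal $\mathbb P_n$, and we denote it by $\mathbb P_n$ too. Under it,
$$Y:=\tau\sqrt{T_n}=R_n+W,$$
where $W$ is standard normal and independent of $x$.

Using $\sqrt{T_n}\le\sum_i|x_i|$ and $\int\psi=\sqrt{2\pi e}$, we get, for every Borel set $A$,
$$m_n(\tau\in A)\le\sqrt{2\pi e}\;n\sup_AM^{n-1}.\tag{5}$$

Let $\mathbf E_t$ denote expectation when the $x_i$ are independent with law $\psi(tx)\rho(dx)/M(t)$ and $\tau=t\neq0$. Then, for $\Phi\ge0$,
$$\int\Phi\,dm_n=\int M(t)^n\,\mathbf E_t[|Y|\Phi]\,\frac{dt}{|t|}.$$
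Put $\xi=|Y|/\sqrt{nq(\tau)}$. Under $\mathbf E_t$, the variable $Y^2=\sum_i(tx_i)^2$ is a sum of independent terms with mean $q(t)$ and second moment at most $CV(t)/M(t)$. Therefore
$$\mathbf E_t\xi^2=1,\qquad \mathbf E_t(\xi-1)^2\le\mathbf E_t(\xi^2-1)^2\le\frac{CV(t)}{nv(t)^2}=:\eta_n(t)^2.$$
Thus the density of $\tau$ under $m_n$ is
$$p_n(t)=M(t)^n\,\frac{\sqrt{nq(t)}}{|t|}\,\mathbf E_t\xi,\qquad\text{with }1-\eta_n(t)\le\mathbf E_t\xi\le1.\tag{6}$$
When $\eta_n(t)\le\frac12$, the Cauchy–Schwarz inequality gives
$$\mathbb E_n\big[|\xi-1|\,\big|\,\tau=t\big]=\frac{\mathbf E_t[\xi|\xi-1|]}{\mathbf E_t\xi}\le2\eta_n(t).\tag{7}$$

**Lemma 6.** *For each $\delta>0$ there is $c>0$ such that $\mathbb P_n(|\tau|\ge\delta,\ |Y|\le c\sqrt n)\to0$. If $\max M>1$, then $\mathbb P_n(|R_n|\ge c\sqrt n)\to1$ for some $c>0$.*

*Proof.* By (5), $m_n(|\tau|>A)\to0$ for large $A$. On $\{\delta\le|t|\le A\}$, the function $q$ is bounded below and $\eta_n\to0$ uniformly. So (7) gives the first claim.

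If $\max M>\gamma>1$, then (6) gives $Z_n\ge c\gamma^n$. By (5), $\mathbb P_n(|\tau|<\delta)\to0$ for small $\delta$, and the first claim applies. ∎

In particular, if $\mathbb E|X|^3<\infty$ and $\mathbb EX^3\ne0$, then $\max M>1$ and the model is not critical, even when $\mathbb EX=0$.

**Lemma 7.** *Assume $D\ge0$, and let*
$$G_{n,\varepsilon}=\{t:\ D(t)<\varepsilon V(t),\ nV(t)>1/\varepsilon\}.$$
*For all small $\varepsilon>0$,*
$$\mathbb P_n\big(\tau\in G_{n,\varepsilon},\ |\xi-1|>\varepsilon^{1/4}\big)\le C\varepsilon^{1/4},\qquad \sup_{n\ge2}\mathbb E_n\big[|Y|;\tau\notin G_{n,\varepsilon}\big]<\infty,$$
*where $C$ does not depend on $n$ or $\varepsilon$.*

*Proof.* On $G_{n,\varepsilon}$, Lemma 5(d) gives $v\ge cV$, so $\eta_n\le C\sqrt\varepsilon$. The first bound follows from (7) and Markov's inequality.

For the second bound,
$$\int|Y|\mathbf 1_{\{\tau\notin G_{n,\varepsilon}\}}dm_n=\int_{G_{n,\varepsilon}^c}nv(t)M(t)^{n-1}\frac{dt}{|t|}.$$
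By Lemma 5(b), the region $nV\le1/\varepsilon$ contributes at most $C/\varepsilon$. On the rest of $G_{n,\varepsilon}^c$ we have $M^{n-1}\le e^{-\varepsilon nV/2}$. The part of it where $2^i<nV\le2^{i+1}$ therefore contributes at most $C2^i\exp(-\varepsilon2^{i-1})$. This is summable over $i\ge0$. ∎

## 3. Theorem 2: sufficiency

Assume first only (R$_{\alpha,\theta}$). Since $\int_1^\infty h(\lambda u)\lambda^{-3}d\lambda\le C\min(u^2,1)$, Fatou's lemma gives
$$\liminf_{t\downarrow0}\frac{V(t)}{H(t)}\ge c\int_1^\infty\lambda^{\alpha-3}d\lambda=\infty.$$
So Lemma 5(c) applies, and $B_n\to\infty$. Lemma 5(a) gives $B_n\le Cn^{1/4}$.

Uniformly for $s$ in compact subsets of $\mathbb R\setminus\{0\}$, we have $nq(a_ns)\sim B_n^2s^2$ and $\eta_n(a_ns)\to0$. By (6),
$$a_np_n(a_ns)/B_n\to f_{\alpha,\theta}(s).$$
Fix a small $\delta>0$, so that $D\ge cH$ and $q\le2V$ on $[-\delta,\delta]$. By Potter's bounds, the left side is at most $C|s|^{-1/2}$ for $|s|\le1$, and at most $Ce^{-c|s|}$ for $1\le|s|\le\delta/a_n$. Its restriction to $|s|\le\delta/a_n$ therefore converges in $L^1$. In particular,
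$$m_n(|\tau|\le\delta)\sim B_n\int f_{\alpha,\theta}=O(n^{1/4}).\tag{8}$$

Now assume (C) as well. By (5), choose $A$ with $m_n(|\tau|>A)\to0$. On $\{\delta\le|t|\le A\}$, the function $D$ has finitely many zeros, and $D(t)\ge c(t-t_0)^2$ near each zero $t_0$. Hence
$$m_n(\delta\le|\tau|\le A)\le C\sqrt n\int_{\delta\le|t|\le A}e^{-nD(t)}dt=O(1)=o(B_n).$$
It follows that $\tau/a_n\Rightarrow\nu_{\alpha,\theta}$. By (7), $\xi\Rightarrow1$, and so
$$\frac{a_n^2T_n}{B_n^2}=\xi^2\,\frac{nq(\tau)}{B_n^2(\tau/a_n)^2}\Rightarrow1.$$
Since $R_n=\tau\sqrt{T_n}-W$, this proves (3). The last sentence of Theorem 2 follows from (3) by convergence of types.

## 4. Theorem 2: necessity

Assume statement 1 of Theorem 2. Then $Y/b_n\Rightarrow\nu$. Since $b_n=o(\sqrt n)$, Lemma 6 gives
$$D\ge0,\qquad\tau\Rightarrow0.$$
Fix points $y_-<0<y_+$ in the support of $\nu$.

Steps 1–3 show that $H=o(V)$, so that $\tau$ has a single deterministic scale. Steps 4–6 show that $D$ is regularly varying. Step 7 completes the proof of (C).

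### Step 1. We have $b_{n+1}/b_n\to1$.

Under $\mathbb P_{n+1}$, let $\varrho=\sqrt{T_n/T_{n+1}}\in[0,1]$. Exchangeability gives $\mathbb E_{n+1}\varrho^2=n/(n+1)$, so $\varrho\to1$ in probability.

The marginal of $\varrho\,m_{n+1}$ on $(t,x_1,\dots,x_n)$ is $M(t)m_n$. Thus, for bounded continuous $f$,
$$\frac{\mathbb E_{n+1}[\varrho f(\varrho Y/b_n)]}{\mathbb E_{n+1}\varrho}=\frac{\mathbb E_n[M(\tau)f(Y/b_n)]}{\mathbb E_nM(\tau)}\longrightarrow\int f\,d\nu.$$
So under $\mathbb P_{n+1}$, both $Y/b_n$ and $Y/b_{n+1}$ converge in law to $\nu$. Convergence of types gives the claim.

### Step 2. There are points $t(r)>0$ such that, as $r\downarrow0$,
$$v(t(r))\sim r,\qquad D(t(r))=o(r),\qquad V(t(r))\asymp r.\tag{9}$$

Fix $\delta\in(0,\frac12)$. The probability of the event $\{|Y/(y_+b_n)-1|<\delta\}$ has positive lower limit. Choose $\varepsilon<\delta^4$ sufficiently small. By Lemma 7, for all large $n$ this event meets
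$$\{\tau\in G_{n,\varepsilon},\ |\xi-1|\le\delta,\ |\tau|<\delta\}.$$
So there is $t\in(0,\delta)$ with $D(t)<\delta V(t)$ and $\big|\sqrt{nq(t)}/(y_+b_n)-1\big|\le4\delta$.

Letting $\delta$ tend to $0$ slowly with $n$, we obtain positive numbers $t'_n\to0$ with
$$D(t'_n)=o(V(t'_n)),\qquad v(t'_n)\sim\beta_n:=y_+^2b_n^2/n.$$
Here $\beta_n\to0$, and $\beta_{n+1}/\beta_n\to1$ by Step 1. Put $t(r)=t'_n$, where $n$ is the first index with $\beta_n\le r$. Then $\beta_n\sim r$, and (9) follows from Lemma 5(a) and (d).

### Step 3. We have $H=o(V)$ at $0$.

It suffices to show that $D(t)=o(V(t))$ as $t\downarrow0$, because the same argument applied to $-X$ treats $D(-t)$. Let $s_k\downarrow0$ and $r_k=V(s_k)$. We show that $D(s_k)=o(r_k)$ along a subsequence.

For $\lambda\in\mathbb Q\cap[1,2]$ put $u_k^\lambda=t(\lambda r_k)$. Pass to a subsequence along which every ratio $u_k^\lambda/u_k^\mu$ converges in $[0,\infty]$. Call $\lambda$ and $\mu$ *far* if this limit lies outside $[\frac12,2]$.

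Suppose that $\lambda_1,\dots,\lambda_N$ are pairwise far. For large $k$, the intervals $[u_k^{\lambda_i},2u_k^{\lambda_i}]$ are disjoint. By (9) and Lemma 5(a), the increasing function $V$ grows by at least $cr_k$ across each interval, and is at most $Cr_k$ on all of them. Hence $N\le C/c$.

Take a maximal pairwise far family, which is finite. For some member $\mu$ of it, with $u_k=u_k^\mu$, there are infinitely many $\lambda$ such that
$$z_\lambda:=\lim_k u_k^\lambda/u_k\in[\tfrac12,2].$$
These numbers $z_\lambda$ are distinct. Indeed $v(u_k^\lambda)/r_k\to\lambda$, and by Lemma 5(a) the functions $s\mapsto v(u_ks)/r_k$ are uniformly Lipschitz on $[\frac13,3]$.

By Lemma 5(d), the holomorphic functions $z\mapsto D(u_kz)/r_k$ are locally uniformly bounded on $\Omega_0$. By (9), each subsequential limit vanishes at every $z_\lambda$. Montel's theorem and the identity theorem give
$$D(u_ks)/r_k\to0\quad\text{locally uniformly in }s>0.\tag{10}$$

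For fixed $s>0$ we have $V(u_ks)\asymp r_k$. Thus (10) and Lemma 5(a), (d) give
$$V(2u_ks)\ge(1+c)V(u_ks)\quad\text{for large }k,$$
with $c$ independent of $s$. Iterating, for each fixed $N$ and all large $k$,
$$V(2^Nu_k)\ge(1+c)^NV(u_k),\qquad V(2^{-N}u_k)\le(1+c)^{-N}V(u_k).$$
Since $V(u_k)\asymp V(s_k)$, the ratio $s_k/u_k$ stays in a compact subset of $(0,\infty)$. Now (10) gives $D(s_k)=o(r_k)$.

### Step 4. Reduction to the law of $\tau$.

By Step 3 and Lemma 5(c), $V$ is regularly varying with index $2$, and $q\sim V$. For large $n$, define $t_n>0$ by $nV(t_n)=b_n^2$. Then $t_n\to0$, and $t_{n+1}/t_n\to1$ by Step 1.

Let $\chi_n=\operatorname{sgn}(\tau)\sqrt{nq(\tau)}/b_n$, so that $Y/b_n=\xi\chi_n$. Fix a small $\varepsilon$. With probability tending to one, $D(\tau)<\varepsilon V(\tau)$ and $q(\tau)\le2V(\tau)$. On this event there are two cases.

- If $\tau\notin G_{n,\varepsilon}$, then $\chi_n^2\le2/(\varepsilon b_n^2)$. By Lemma 7, also $\mathbf 1_{\{\tau\notin G_{n,\varepsilon}\}}Y/b_n\Rightarrow0$.
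- If $\tau\in G_{n,\varepsilon}$, then $|\chi_n-Y/b_n|\le2\varepsilon^{1/4}|Y|/b_n$, outside an event of probability at most $C\varepsilon^{1/4}$.

Since $\varepsilon$ is arbitrary, $\chi_n\Rightarrow\nu$. Hence $\operatorname{sgn}(\tau)\sqrt{V(\tau)/V(t_n)}\Rightarrow\nu$. The increasing functions $s\mapsto\operatorname{sgn}(s)\sqrt{V(t_ns)/V(t_n)}$ converge to the identity, so
$$\tau/t_n\Rightarrow\nu.$$
By (6), the density of $\tau/t_n$ under $\mathbb P_n$ is
$$(1+o(1))\frac{b_n}{\sqrt{2\pi}Z_n}M(t_ns)^n,\tag{11}$$
locally uniformly in $s\ne0$. This has the following consequence.

**Comparison principle.** *Let $I\not\ni0$ be a compact neighbourhood of $y_+$ or $y_-$. Let $A_n$ be Borel subsets of a fixed compact subset of $\mathbb R\setminus\{0\}$, with Lebesgue measure bounded below. Then*
$$n\Big(\inf_{s\in I}D(t_ns)-\sup_{s\in A_n}D(t_ns)\Big)$$
*cannot tend to $+\infty$ along a subsequence.*

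Indeed, otherwise (11) and $M\le1$ would give $\mathbb P_n(\tau/t_n\in I)=o\big(\mathbb P_n(\tau/t_n\in A_n)\big)\to0$. This is impossible, because $y_\pm$ lie in the support of $\nu$.

### Step 5. Compactness.

We claim that the functions
$$\phi_n(z)=n\big(D(t_nz)-D(t_n)\big)$$
are locally uniformly bounded on $\Omega_0$.

Fix $0<a<\frac13\min(1,y_+,|y_-|)$ and $A>\max(3,y_+,|y_-|)$. Let $L=\{s\in\mathbb R:2a\le|s|\le A\}$, and put
$$\Delta_n=H(2at_n)-H(at_n)>0,\qquad\omega_n=\Delta_n+\max_{s\in L}|D(t_ns)-D(t_n)|,$$
$$g_n(z)=\big(D(t_nz)-D(t_n)\big)/\omega_n.$$

We first show that the $g_n$ are locally uniformly bounded on $\Omega_a$. Choose polynomials $c_1,c_2,c_3$ with
$$\sum_{l=1}^3c_l(z)\,l^m=z^m\qquad(m=0,1,3).$$
This is possible because the system has determinant $12$. Since $\psi$ has no quadratic Taylor term, the difference $\psi(zu)-\sum_lc_l(z)\psi(lu)$ is $O(u^4)$ as $u\to0$. It is $O(e^{-a^2u^2/2})$ as $|u|\to\infty$. Both bounds are uniform for $z$ in a compact set $K\subset\Omega_a$. On the other hand,
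$$h(2au)-h(au)\ge c\min(u^4,1)\,e^{-a^2u^2/2}.$$
Taking expectations with $u=t_nX$ gives
$$\Big|D(t_nz)-\sum_lc_l(z)D(lt_n)\Big|\le C_K\Delta_n.$$
As $\sum_lc_l=1$ and $1,2,3\in L$, the $g_n$ are uniformly bounded on $K$.

Next we show that $n\omega_n$ is bounded. Suppose not. Pass to a subsequence along which $n\omega_n\to\infty$ and $g_n\to g$ locally uniformly on $\Omega_a$.

Let $y\in\{y_+,y_-\}$ and $\lambda\in(\frac12,1)$. Let $m=m(n)$ be the first index larger than $n$, in the full sequence, with $t_m\le\lambda t_n$. Then $t_m/t_n\to\lambda$ and $m\omega_n\to\infty$. Suppose that $g(s)<g(\lambda y)$ for some real $s$ with $|s|>a$. Then the comparison principle fails along the indices $m$, with $I$ a small neighbourhood of $y$ and $A_m$ a small neighbourhood of $s/\lambda$. Therefore
$$g(\lambda y_\pm)=\inf\{g(s):s\in\mathbb R,\ |s|>a\}\qquad\text{for all }\lambda\in(\tfrac12,1).$$
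By the identity theorem, $g$ equals this constant on both components of $\Omega_a$. Since $g(1)=0$, we get $g\equiv0$.

It follows that $D(t_ns)=D(t_n)+o(\omega_n)$ uniformly on $L$, and hence $\Delta_n\sim\omega_n$. As $\pm2a\in L$,
$$H(at_n)=H(2at_n)-\Delta_n=D(t_n)-(1+o(1))\omega_n.$$
For $s\in[a/2,a]$ we have $\min\big(D(t_ns),D(-t_ns)\big)\le H(t_ns)\le H(at_n)$. So the set
$$A_n=\{s:\ a/2\le|s|\le a,\ D(t_ns)\le H(at_n)\}$$
has measure at least $a/2$. With $I\subset L$ a neighbourhood of $y_+$, this contradicts the comparison principle.

Thus $n\omega_n$ is bounded, and the functions $\phi_n=n\omega_ng_n$ are locally uniformly bounded on $\Omega_a$. Since $a$ can be arbitrarily small, the claim follows.

### Step 6. Regular variation.

By (11) and Step 5, the density of $\tau/t_n$ is $(1+o(1))\kappa_ne^{-\phi_n(s)}$, locally uniformly in $s\ne0$, for some constants $\kappa_n$.

Let $\phi$ be a subsequential limit of $\phi_n$. Testing against a bump function at $y_+$ shows that $\kappa_n\to\kappa\in(0,\infty)$ along that subsequence. Hence $\nu$ has the continuous density $\kappa e^{-\phi}$ on $\mathbb R\setminus\{0\}$. Together with $\phi(1)=0$, this determines $\phi$. So $\phi_n\to\phi$ along the full sequence, locally uniformly on $\mathbb R\setminus\{0\}$, and $\int e^{-\phi}<\infty$.

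For small $t>0$, let $n(t)$ be the first index with $t_n\le t$, and put $\ell(t)=1/n(t)$. Then $\ell$ is nondecreasing and $t_{n(t)}\sim t$. Therefore
$$\frac{D(ts)-D(t)}{\ell(t)}\to\phi(s)\qquad(t\downarrow0,\ s\ne0).\tag{12}$$

Since $e^{-\phi}$ is integrable, there is $s_0>0$ with $\phi(s_0)\ne0$. By (12), for each $\lambda>0$,
$$\frac{\ell(\lambda t)}{\ell(t)}\to\frac{\phi(\lambda s_0)-\phi(\lambda)}{\phi(s_0)}.$$
This limit is multiplicative and nondecreasing in $\lambda$, so it equals $\lambda^\alpha$ for some $\alpha\ge0$. Then (12) gives
$$\phi(\lambda s)=\phi(\lambda)+\lambda^\alpha\phi(s).$$
If $\alpha=0$, then $\phi$ is a multiple of $\log s$ on $(0,\infty)$, which contradicts integrability. So $\alpha>0$.

Now write $D(t)=\sum_{i\ge0}[D(2^{-i}t)-D(2^{-i-1}t)]$. For small $t$ we have $\ell(t/2)\le2^{-\alpha/2}\ell(t)$. So (12) and dominated convergence give
$$\frac{D(t)}{\ell(t)}\to c_+:=\frac{-\phi(1/2)}{1-2^{-\alpha}},\qquad\frac{D(-t)}{\ell(t)}\to c_-:=c_++\phi(-1).$$
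Thus $\phi(s)=c_\pm|s|^\alpha-c_+$ for $\pm s>0$, and integrability forces $c_\pm>0$.

This proves (R$_{\alpha,\theta}$) with $\theta=(c_+-c_-)/(c_++c_-)$. Since $V$ has index $2$, the bounds $cV^2\le H\le CV$ give $2\le\alpha\le4$.

### Step 7. Condition (C).

Estimate (8) used only (R$_{\alpha,\theta}$). Since $\tau\Rightarrow0$, it gives $Z_n=O(n^{1/4})$.

Suppose that $D(t_0)=D''(t_0)=0$ for some $t_0\ne0$. As $D\ge0$, we have $D(t)=O((t-t_0)^4)$ near $t_0$. By (6),
$$m_n(|\tau-t_0|\le n^{-1/4})\ge cn^{1/4}.$$
This contradicts $\tau\Rightarrow0$. Hence (C) holds, and Theorem 2 is proved. ∎

## 5. Proofs of Theorems 3 and 1

### Theorem 3 for $\alpha=4$

Write $u=tX$ with $t>0$. Suppose that $U_4$ is slowly varying. Integration by parts and Karamata's theorem give
$$\mathbb E\min(|u|^3,|u|^5)=t^4\int\min\big(tx,(tx)^{-1}\big)\,dU_4(x)=o\big(t^4U_4(1/t)\big).$$
Also
$$\Big|\psi(u)-1-u+\tfrac13u^3+\tfrac1{12}u^4\mathbf 1_{\{|u|\le1\}}\Big|\le C\min(|u|^3,|u|^5).$$
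Hence
$$D(\pm t)=\mp t\,\mathbb EX\pm\tfrac13t^3\,\mathbb EX^3+\tfrac{1+o(1)}{12}\,t^4U_4(1/t).\tag{13}$$
The last term is $o(t^3)$, so $D\ge0$ forces $\mathbb EX=\mathbb EX^3=0$. This gives (R$_{4,0}$).

Conversely, let $H$ be regularly varying with index $4$. By (4), $h'(u)/u^3$ is strictly decreasing on $(0,\infty)$, and hence so is $h(u)/u^4$. Thus $16h(u)-h(2u)$ is positive for $u\ne0$, and it tends to $15$ at infinity. For each $\varepsilon>0$ we therefore have
$$\mathbb P(|u|>\varepsilon)\le C_\varepsilon\big(16H(t)-H(2t)\big)=o(H(t)).$$
For $\varepsilon<1$,
$$\big|h(u)-\tfrac1{12}u^4\mathbf 1_{\{|u|\le1\}}\big|\le C\varepsilon^2h(u)+C\mathbf 1_{\{|u|>\varepsilon\}}.$$
It follows that $H(t)\sim t^4U_4(1/t)/12$. So $U_4$ is slowly varying, and $\theta=0$ by the first part.

### Theorem 3 for $2\le\alpha<4$

**Lemma 8.** *The integrals $K_s$ and $J_s$ converge and are nonzero for $2\le\operatorname{Re}s<4$. They are positive for real $s$ in this range.*

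*Proof.* The function $N(u)=-u^4j'(u)$ vanishes at $0$, and differentiation gives
$$N'(u)=2h(u)+ue^{-u^2/2}\int_0^uw^2\cosh w\,dw>0\qquad(u>0).$$
So $j'<0$ on $(0,\infty)$. Also $j'(u)=O(u)$ at $0$ and $j'(u)=O(u^{-3})$ at infinity. Hence $J_s$ converges for $1<\operatorname{Re}s<5$. By (4), $K_s$ converges for $\operatorname{Re}s<4$. Both are positive for real $s$.

For non-real $s$, let
$$f(x)=\sum_{m\ge0}2^{(m-s)/2-1}\,\Gamma\Big(\frac{m-s}2\Big)\frac{x^m}{m!}.$$
Its even part $f_e$ and its odd part $f_o$ are nonzero solutions of $y''-xy'+sy=0$. Suppose that one of them, $y$, vanished at $1$. It would also vanish at $-1$, and integration by parts would give
$$s\int_{-1}^1|y|^2e^{-x^2/2}dx=\int_{-1}^1|y'|^2e^{-x^2/2}dx.$$
This is impossible for non-real $s$.

For $\operatorname{Re}s<0$ we have $f(x)=\int_0^\infty e^{xu-u^2/2}u^{-s-1}du$. Continue analytically in $s$, by splitting the integral at $u=1$ and subtracting the leading Taylor term. This gives
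$$f_e(1)=-\int_0^\infty h(u)u^{-s-1}du=-\frac{K_s}s\qquad(0<\operatorname{Re}s<4),$$
$$f_o(1)=-\int_0^\infty j(u)u^{2-s}du=\frac{J_s}{s-3}\qquad(1<\operatorname{Re}s<3).$$
The identity $f_o(1)=J_s/(s-3)$ extends analytically to non-real $s$ with $1<\operatorname{Re}s<5$. Hence $K_s$ and $J_s$ are nonzero. ∎

A function $g$ is *slowly decreasing* if
$$\lim_{\lambda\downarrow1}\liminf_{x\to\infty}\inf_{1\le r\le\lambda}\big(g(rx)-g(x)\big)\ge0.$$

**Wiener–Pitt theorem** [1, §4.8]. *Let $w\in L^1(0,\infty)$ satisfy $\int w(u)u^{iy}du\ne0$ for all real $y$. Let $g$ be bounded and measurable, with $g$ or $-g$ slowly decreasing. If $\int w(u)g(ux)\,du\to\gamma\int w$ as $x\to\infty$, then $g(x)\to\gamma$.*

Let $k(u)$ be either $h'(u)$ or $-u^3j'(u)$. Let $\Lambda$ be positive, bounded, nonincreasing and regularly varying with index $-\alpha$, and let $g$ be bounded and measurable. Potter's bounds and dominated convergence give
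$$\frac1{\Lambda(x)}\int_0^\infty k(u)g(ux)\Lambda(ux)\,du=\int_0^\infty k(u)u^{-\alpha}g(ux)\,du+o(1).\tag{14}$$
By Lemma 8, the Wiener–Pitt theorem applies to $w(u)=k(u)u^{-\alpha}$.

*The even part.* We have
$$H(1/x)=\int_0^\infty h'(u)\bar F(ux)\,du.$$
If $\bar F$ is regularly varying with index $-\alpha$, then (14) with $g=1$ gives
$$H(1/x)\sim K_\alpha\bar F(x).\tag{15}$$

Conversely, let $H$ be regularly varying with index $\alpha$. Take $\Lambda(x)=H(1/x)$ and $g=\bar F/\Lambda$. Then $g\le1/h(1)$, and $-g$ is slowly decreasing because $\bar F$ is nonincreasing. So (14) and the Wiener–Pitt theorem give (15) again.

*The odd part.* Assume these two equivalent conditions. Then $\mathbb E|X|<\infty$, and $D\ge0$ forces $\mathbb EX=-D'(0)=0$. Put $g(x)=U_3(x)/(x^3\bar F(x))$. By Fubini's theorem,
$$(D-H)(1/x)=\mathbb E\big[(X/x)^3j(X/x)\big]=-\int_0^\infty u^3j'(u)\,g(ux)\,\bar F(ux)\,du.\tag{16}$$
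If $g\to\gamma$, then $g$ is bounded, and (14)–(16) give $(D-H)/H\to\gamma J_\alpha/K_\alpha$. This proves the "if" direction. Note that it used $D\ge0$ only through $\mathbb EX=0$.

For the converse, observe that
$$\big|u^3j(u)-\tfrac13u^3\mathbf 1_{\{|u|\le1\}}\big|\le C\min(u^4,|u|).$$
By Karamata's theorem, $(D-H)(1/x)=\frac13x^{-3}U_3(x)+O(\bar F(x))$. Since $|D-H|\le H$, the function $g$ is bounded. For $r>1$,
$$|U_3(rx)-U_3(x)|\le r^3x^3\big(\bar F(x)-\bar F(rx)\big),\tag{17}$$
so $g$ is slowly decreasing. If $(D-H)/H\to\theta$, then (14)–(16) and the Wiener–Pitt theorem give $g\to\theta K_\alpha/J_\alpha$. This proves part 2.

### The parameters that occur

The pair $(4,0)$ occurs for $\rho_0=\frac12(\delta_{-1}+\delta_1)$. Now let $\alpha<4$ and $\gamma=\theta K_\alpha/J_\alpha$.

If $(\alpha,\theta)$ occurs, then (17) gives $|\gamma||r^{3-\alpha}-1|\le r^3(1-r^{-\alpha})$. Letting $r\downarrow1$ gives $|\gamma||3-\alpha|\le\alpha$.

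Conversely, assume this inequality and $|\theta|<1$. Define $p\in[0,1]$ by $(2p-1)\alpha=(3-\alpha)\gamma$. Take the measure on $\{|x|>2\}$ whose right and left tails are $px^{-\alpha}$ and $(1-p)x^{-\alpha}$. Add atoms at $\pm1,\pm2$ so that:

- the first moment vanishes;
- if $\alpha>3$, the third moment vanishes;
- if $\alpha=3$, the truncated third moment is eventually equal to $\gamma$.

This is possible because the vectors $\pm(1,1)$ and $\pm(2,8)$ generate $\mathbb R^2$ as a cone. Normalize to obtain a centered law $\rho_1$. It has $g\to\gamma$, so it satisfies (R$_{\alpha,\theta}$).

The function $D_1$ associated with $\rho_1$ is thus positive on a punctured neighbourhood of $0$, and $D_1\ge1-\sqrt e$ everywhere. For small $\varepsilon>0$, the law $\rho=(1-\varepsilon)\rho_0+\varepsilon\rho_1$ therefore has
$$D=(1-\varepsilon)h+\varepsilon D_1>0\quad\text{on }\mathbb R\setminus\{0\}.$$
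It satisfies (C) and (R$_{\alpha,\theta}$). Theorem 3 is proved. ∎

The same mixture, with any asymmetric $\rho_1$ that has a finite fourth moment and vanishing first and third moments, gives asymmetric laws to which Theorem 1 applies.

### Proof of Theorem 1

Suppose that (C) holds and $\mu_4<\infty$. By (13), (R$_{4,0}$) holds and
$$a_n\sim\big(12/(n\mu_4)\big)^{1/4},\qquad B_n\sim\sigma\sqrt n\,a_n.$$
Then (3) becomes (1) and (2).

Conversely, suppose that $n^{-1/4}R_n$ has a two-sided limit. Theorem 2 gives (C) and $B_n\asymp n^{1/4}$. Hence $H(a_n)\le CV(a_n)^2$. For $w_n=X^2/(1+a_n^2X^2)$, this says that
$$\mathbb Ew_n^2\le C(\mathbb Ew_n)^2.$$
By the Paley–Zygmund inequality, $\mathbb P(X^2\ge\frac12\mathbb Ew_n)\ge c$. So $\mathbb Ew_n$ is bounded, and therefore so is $\mathbb Ew_n^2$. Fatou's lemma gives $\mu_4<\infty$. ∎

## 6. Proof of Theorem 4

Put $M(t)=\mathbb E\psi(\langle t,X\rangle)$. If $\rho$ is symmetric, then $1-M(t)=\mathbb Eh(\langle t,X\rangle)>0$ for $t\ne0$. So it suffices to work under the general hypothesis.

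We first show that
$$\sup_{|t|\ge\delta}M(t)<1\qquad\text{for every }\delta>0.\tag{18}$$
Otherwise, by continuity, there are $t_k$ with $|t_k|\to\infty$ and $M(t_k)\to1$. Choose a subsequence for which the subspace
$$L=\{x:\ \sup_k|\langle t_k,x\rangle|<\infty\}$$
has maximal dimension. Then $L\ne\mathbb R^d$, and by maximality $|\langle t_k,x\rangle|\to\infty$ for all $x\notin L$. Along a further subsequence, the orthogonal projections of $t_k$ onto $L$ converge to some $t'$. Hence
$$M(t_k)\to\mathbb E\big[\psi(\langle t',X\rangle);X\in L\big]<M(t')\le1,$$
a contradiction.

Next, $M$ is of class $C^4$. Its linear and cubic Taylor terms at $0$ vanish because $M\le1$. Thus
$$M(t)=1-Q(t)+o(|t|^4),\qquad Q(t)=\tfrac1{12}\mathbb E\langle t,X\rangle^4\ge c|t|^4.$$
Fix $\delta$ such that $\frac12\le M(t)\le e^{-c|t|^4}$ for $|t|\le\delta$.

Define
$$m_n(dt,dx)=\sqrt{\det T_n}\,\prod_{i=1}^n\psi(\langle t,x_i\rangle)\,dt\,\rho^{\otimes n}(dx).$$
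After normalization, its $x$-marginal is the model, and $\tau=T_n^{-1}S_n+T_n^{-1/2}W$ with $W$ standard Gaussian.

By the Cauchy–Binet formula, $\sqrt{\det T_n}\le\sum_{|I|=d}|\det(x_i)_{i\in I}|$. In each nonzero term, change variables from $t$ to $(\langle t,x_i\rangle)_{i\in I}$. With (18), this gives
$$m_n(|\tau|\ge\delta)\le\binom nd(2\pi e)^{d/2}\sup_{|t|\ge\delta}M(t)^{n-d}\longrightarrow0.$$

Define $\mathbf E_t$ as in Section 2, and write $t=n^{-1/4}s$. For bounded continuous $f$,
$$n^{-d/4}\int f(n^{1/4}\tau,T_n/n)\,dm_n=\int_{|t|<\delta}M(t)^n\,\mathbf E_t\Big[f(s,T_n/n)\sqrt{\det(T_n/n)}\Big]ds+o(1).$$
For $|t|\le\delta$, the tilted one-spin law has density at most $2\sqrt e$ with respect to $\rho$, and this density tends to $1$ as $t\to0$. So, for fixed $s$, Chebyshev's inequality shows that $T_n/n\to\Sigma$ in probability under the tilted product law. By the Cauchy–Binet formula and Hadamard's inequality,
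$$\mathbf E_t\det(T_n/n)\le\big(\mathbf E_t|x_1|^2\big)^d\le C,$$
which gives uniform integrability of $\sqrt{\det(T_n/n)}$.

The integrand therefore tends to $e^{-Q(s)}f(s,\Sigma)\sqrt{\det\Sigma}$, and it is dominated by $Ce^{-c|s|^4}$. Dividing by the case $f=1$ yields
$$(n^{1/4}\tau,\ T_n/n)\Rightarrow(\zeta,\Sigma).$$
Since $S_n=T_n\tau-T_n^{1/2}W$, the theorem follows. ∎
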